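\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Saitoh's conjecture for arbitrary weights]{Vector fields, kernel functions and Saitoh's conjecture for arbitrary plurisubharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize equality in Saitoh's inequality on bounded hyperconvex domains, for arbitrary plurisubharmonic weights and jet conditions, by the existence of a holomorphic vector field satisfying two first order equations. On products of planar domains we solve these equations, which removes from the theorem of Guan and Yuan the hypothesis that the weight is a product. On smooth strongly pseudoconvex domains in $\mathbb C^n$, $n\ge2$, we prove that equality holds exactly when the domain is biholomorphic to a balanced domain. The same conclusion holds for the multidimensional Suita inequality.
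\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a bounded planar domain whose boundary consists of finitely many analytic Jordan curves, and let $G_D(\cdot,z_0)<0$ be its Green function. The conjugate Hardy $H^2$ kernel $\hat K(z_0)$ is the reciprocal of the least value of
$$\frac1{2\pi}\int_{\partial D}|f|^2\Big(\frac{\partial G_D(z,z_0)}{\partial v_z}\Big)^{-1}|dz|$$
among $f\in H^2(D)$ with $f(z_0)=1$, where $v_z$ is the outer normal. Its comparison with the Bergman kernel $B(z_0)$ was conjectured by Saitoh \cite{Sa} and established by Guan.

\begin{Theorem}[\cite{G}]\label{t:guan}
If $D$ is not simply connected, then $\hat K(z_0)>\pi B(z_0)$.
\end{Theorem}

Guan and Yuan obtained a weighted version \cite{GYw} and versions on products of planar domains \cite{GY}. Guan, Li and Yuan \cite{GLY} treated fibrations. On a product, the inequality is known for general plurisubharmonic weights \cite[Remark 1.7]{GY}. Equality, however, is characterized in \cite{GY} only for weights $\prod_je^{-\varphi_j(w_j)}$, because the proof rests on the classification in \cite{GY4}.

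In this article we characterize equality with no product structure on the domain or on the weight. We then make the answer explicit on products and on strongly pseudoconvex domains.

\subsection{Hardy kernels on hyperconvex domains}\label{s:gen}

Let $\Omega\subset\mathbb C^n$ be a bounded domain and $z_0\in\Omega$. We fix the following data.
\begin{itemize}
\item A plurisubharmonic function $\psi<0$ with $\psi(z_0)=-\infty$, which is locally bounded on $\Omega\setminus\{z_0\}$ and tends to $0$ at $\partial\Omega$.
\item A function $\varphi$ such that $\phi:=\varphi+\psi\not\equiv-\infty$ is plurisubharmonic.
\item A function $c>0$ on $[0,\infty)$ with $c(t)e^{-t}$ decreasing, $c(0+)=c(0)=1$ and $c_*:=\int_0^\infty c(t)e^{-t}dt<\infty$. We put $\tilde\rho=c(-\psi)e^{-\varphi}$.
\item An ideal $I$ of $\mathcal O_{z_0}$ containing the multiplier ideal $\mathcal I(\phi)_{z_0}$, and a germ $h_0\in\mathcal O_{z_0}\setminus I$.
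\end{itemize}
Call a holomorphic function $f$ \emph{admissible} if $(f-h_0,z_0)\in I$. Following \cite{GYg}, up to normalization, put
$$\|f\|_\psi^2=\liminf_{t\to0+}\frac1{\pi t}\int_{\{\psi\ge-t\}}|f|^2e^{-\varphi}.$$
Define $B=B^{I,h_0}_{\tilde\rho}(z_0)$ and $\hat K=\hat K^{I,h_0}(z_0)$ by
$$\frac1B=\inf\int_\Omega|f|^2\tilde\rho,\qquad \frac1{\hat K}=\inf\|f\|_\psi^2,$$
where $f$ runs over the admissible elements of the Bergman space $A^2(\Omega,\tilde\rho)$. We always assume $B>0$. The first infimum is then attained by a unique function $F_0$.

For $Y=\sum Y_j\,\partial/\partial w_j$ write $\dv Y=\sum\partial Y_j/\partial w_j$. Let $\mathcal O_\varphi$ be the space of $g\in\mathcal O(\Omega)$ with $|g|^2e^{-\varphi}\in L^1_{loc}(\Omega\setminus\{z_0\})$. It contains $A^2(\Omega,\tilde\rho)$.

\begin{Definition}
An \emph{Euler pair} $(F,Y)$ consists of a nonzero $F\in\mathcal O_\varphi$ and a holomorphic vector field $Y$ on $\Omega$ such that $|Y|^2e^{-\phi}\in L^1_{loc}(\Omega)$ and
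\begin{equation}\label{e:euler}
Y\psi=F,\qquad \dv Y=Y(\varphi+\psi)\qquad\text{almost everywhere.}
\end{equation}
\end{Definition}

\begin{Theorem}\label{t:main}
We have
\begin{equation}\label{e:saitoh}
\hat K\ge c_*\pi B,
\end{equation}
and equality holds if and only if $(F_0,Y)$ is an Euler pair for some $Y$.
\end{Theorem}

The inequality follows from the concavity of minimal $L^2$ integrals, as in \cite{G,GYg}. The new assertion is the characterization. The proof shows that it also characterizes when this concavity degenerates to linearity. Necessary conditions for that were given in \cite{GM,XZ}.

\subsection{Hardy kernels on products of planar domains}\label{s:prod}

Let $M=\prod_{j=1}^nD_j$, where each $D_j$ is a domain like $D$ above. Put $M_j=\prod_{l\ne j}D_l$ and $S=\prod_j\partial D_j$. For $z_0=(z_1,\dots,z_n)\in M$ and $p_j>0$, put
$$G_j=G_{D_j}(\cdot,z_j),\qquad \psi=\max_j2p_jG_j(w_j),\qquad \sigma=\sum_j\frac1{p_j},$$
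and let $E=\{\alpha\in\mathbb Z_{\ge0}^n:\sum_j(\alpha_j+1)/p_j=1\}$.

A \emph{multiplicative function} $Q$ is a holomorphic function on the universal cover of $M$ that transforms by a unitary character $\chi_Q$ of $\pi_1(M)$. Its value at $z_0$ is taken at a fixed lift. Let $b_j(w_j)$ be multiplicative with $|b_j|=e^{G_j}$, and let $\chi_j$ be its character. Write $b=(b_1,\dots,b_n)$ and $J=\prod_jb_j'$.

The kernel studied in \cite{GY} is defined by boundary integrals, so it needs boundary values of the weight. For it we assume:
\begin{itemize}
\item[(B)] $\varphi:\overline M\to[-\infty,\infty)$ is bounded above, is bounded near $S$, and $\varphi(w_j,\hat w_j)\to\varphi(\xi,\hat w_j)$ as $w_j\to\xi$, for all $j$, $\xi\in\partial D_j$ and $\hat w_j\in M_j$.
\end{itemize}
This holds for all $\varphi\in C(\overline M)$ and for the weights $\sum\varphi_j(w_j)$ of \cite[Theorems 1.3 and 1.5]{GY}. Put $\rho=p_j^{-1}(\partial G_j/\partial v)^{-1}e^{-\varphi}$ on $\partial D_j\times M_j$. The space $H^2_\rho(M,\partial M)$ consists of the $f\in\mathcal O(M)$ whose slices $f(\cdot,\hat w_j)$ all lie in $H^2(D_j)$ and whose boundary values satisfy
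$$\|f\|^2_{\partial M,\rho}=\sum_j\frac1{2\pi}\int_{M_j}\int_{\partial D_j}|f|^2\rho\,|dw_j|\,dV(\hat w_j)<\infty .$$
The kernel $K=K^{I,h_0}_{\partial M,\rho}(z_0)$ is the reciprocal of the least value of $\|f\|^2_{\partial M,\rho}$ over admissible $f$ in this space.

\begin{Theorem}\label{t:prod}
Let $\varphi$ be any plurisubharmonic function on $M$, and let $I\supset\mathcal I(\psi)_{z_0}$. For a holomorphic function $f_0$, consider the following statements:

$(1)$ $\varphi=2\log|Q|$ for a multiplicative function $Q$ with $Q(z_0)\neq0$;

$(2)$ $f_0\equiv\sum_{\alpha\in E}d_\alpha(w-z_0)^\alpha$ modulo $\mathcal I(\psi)_{z_0}$, with constants $d_\alpha$;

$(3)$ $\chi_Q\prod_j\chi_j^{\alpha_j+1}=1$ for every $\alpha\in E$ with $d_\alpha\ne0$.

\noindent{\rm(a)} $\hat K=c_*\pi B$ if and only if $(1)$--$(3)$ hold for $f_0=F_0$.

\noindent{\rm(b)} Let $n\ge2$ and assume {\rm(B)}. Then $K\ge c_*\pi B$, and equality holds if and only if $(1)$--$(3)$ hold for the extremal function $f_0$ of $K$.

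In both cases equality implies $f_0=F_0=QJ\sum_{\alpha\in E}a_\alpha b^\alpha$ with constants $a_\alpha$.
\end{Theorem}

\begin{Corollary}\label{c:point}
Let $\sigma\le1$, let $I$ be the maximal ideal and $h_0=1$. Then equality holds in {\rm(a)}, or under its hypotheses in {\rm(b)}, if and only if $\sigma=1$ and $\varphi=2\log|Q|$ with $Q(z_0)\ne0$ and $\chi_Q\chi_1\cdots\chi_n=1$.
\end{Corollary}

\begin{Remark}
For $\varphi=\sum\varphi_j(w_j)$, restricting $(1)$ to the coordinate axes through $z_0$ recovers \cite[Theorems 1.3 and 1.5]{GY} for $n\geq2$. There are further cases of equality, such as $\varphi=2\log|4w_1w_2-1|$ on the bidisc with $z_0=0$ and $\sigma=1$. On the other hand, both inequalities are strict for every plurisubharmonic $\varphi\in C(\overline M)$ that is not pluriharmonic. For related characterizations of pluriharmonic weights by equality in optimal extension, see \cite{In,LX,Xu}.
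\end{Remark}

\subsection{Hardy kernels of the pluricomplex Green function}

Let $\Omega$ be bounded and hyperconvex, and let $G$ be its pluricomplex Green function with pole $z_0$. Take $\psi=2nG$, $\varphi=0$, $c=1$, $h_0=1$, and let $I=\mathcal I(\psi)_{z_0}$ be the maximal ideal. Then $B=B(z_0,z_0)$ is the usual Bergman kernel. If $\Omega$ is smooth and strongly pseudoconvex, then $\hat K$ is the kernel of $H^2(\Omega)$ with the norm
\begin{equation}\label{e:bdry}
\|f\|_\psi^2=\frac1{2\pi n}\int_{\partial\Omega}|f|^2\Big(\frac{\partial G}{\partial v}\Big)^{-1}dS.
\end{equation}

Let $\mathrm{Az}$ be the Azukawa indicatrix at $z_0$. The multidimensional Suita inequality of B\l ocki and Zwonek \cite{BZ} states that $B\Vol(\mathrm{Az})\ge1$. The next result is the analogue of Theorem \ref{t:guan} in $\mathbb C^n$.

\begin{Theorem}\label{t:green}
Consider the following statements:

$(1)$ $\hat K=\pi B$;

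$(2)$ $B\Vol(\mathrm{Az})=1$;

$(3)$ some biholomorphism maps $\Omega$ onto a balanced domain and $z_0$ to $0$.

\noindent Then $(1)$ and $(2)$ are equivalent, and $(3)$ holds if and only if $(1)$ holds and $B(\cdot,z_0)$ has no zeros. If $n\ge2$ and $\Omega$ is strongly pseudoconvex with $C^\infty$ boundary, then all three statements are equivalent.
\end{Theorem}

\begin{Remark}
For convex domains, $(2)\Leftrightarrow(3)$ was conjectured in \cite{BZ} and proved by Z.-G. Wang \cite{W}. Hartogs domains satisfying $(2)$ were constructed by Xu and Zhou \cite{XZ}. An example of this kind in Section \ref{s:app} shows that $(1)$ does not imply $(3)$ for pseudoconvex domains with real analytic boundary. We do not know whether $(1)$ implies $(3)$ for every simply connected $\Omega$.
\end{Remark}

The idea of extracting a holomorphic vector field from the remainder in an $L^2$ estimate is used by Berndtsson \cite{Be}. The closest precedent for Proposition \ref{p:nec} is \cite{W}. There the Morrey--Kohn--H\"ormander inequality yields a field near the pole of a locally Lipschitz Green function, without a weight, and convexity is then used to globalize. Here the field is global, the weight may be singular, and the divergence equation in \eqref{e:euler} makes the condition sufficient as well.

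Section \ref{s:pre} collects known results, and Section \ref{s:prop} contains two propositions on Euler pairs. The three theorems are proved in Sections \ref{s:p1}, \ref{s:p2} and \ref{s:p3}. Section \ref{s:app} gives two examples.

\section{Preparations}\label{s:pre}

\subsection{Concavity of minimal $L^2$ integrals}

In the setting of Section \ref{s:gen}, let $L(t)$ be the infimum of $\int_{\{\psi<-t\}}|f|^2\tilde\rho$ over admissible $f\in\mathcal O(\{\psi<-t\})$. Put $H(t)=\int_t^\infty c(l)e^{-l}dl$. We write $\psi_*$ for the push-forward of a measure by $\psi$, and omit the Lebesgue measure from the notation.

\begin{Lemma}[\cite{GYc}; see {\cite[Section 2.3]{GY}}]\label{l:conc}
We have $L(0)=1/B>0$. The function $L\circ H^{-1}$ is concave on $(0,c_*]$ and tends to $0$ at $0$. If it is linear, then $F_0$ attains $L(t)$ for every $t\geq0$, and $\psi_*(|F_0|^2e^{-\varphi})=(L(0)/c_*)e^sds$ on $(-\infty,0)$.
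\end{Lemma}

\subsection{The basic $L^2$ inequality}

\begin{Lemma}\label{l:hor}
Let $\Omega'\subset\Omega$ be a smoothly bounded pseudoconvex domain. Let $u$ and $\Phi$ be smooth near $\overline{\Omega'}$, with $\Phi$ plurisubharmonic. Let $h$ be the Bergman projection of $u$ in $L^2(\Omega',e^{-\Phi})$, and put $v=u-h$. Then there is a vector field $Y$ with $L^2$ coefficients such that, in the norm of this space,
\begin{gather*}
v=-\dv Y+Y\Phi,\qquad \|Y\|\le C_0\|v\|,\qquad \|v\|^2=\int\sum_j\frac{\partial u}{\partial\bar w_j}\overline{Y_j}\,e^{-\Phi},\\
\|\bar\partial Y\|^2+\int\sum_{j,k}\Phi_{j\bar k}Y_j\overline{Y_k}\,e^{-\Phi}\le\|v\|^2 .
\end{gather*}
Here $|\bar\partial Y|^2=\sum_{j,k}|\partial Y_j/\partial\bar w_k|^2$, and $C_0$ depends only on $\Omega$.
\end{Lemma}

\begin{proof}
By H\"ormander's theorem \cite{H1} with the weight $\Phi+|w|^2$, every $\bar\partial$-closed $(0,1)$-form $\beta\in L^2$ equals $\bar\partial g$ with $\|g\|\le C_0\|\beta\|$. Since $v\perp\ker\bar\partial$, the functional $\beta\mapsto\langle g,v\rangle$ is well defined and has norm at most $C_0\|v\|$. Its Riesz representative $\alpha=\sum Y_jd\bar w_j$ satisfies $\bar\partial\alpha=0$ and $\bar\partial^*\alpha=v$. Hence $\|v\|^2=\langle\bar\partial u,\alpha\rangle$. The last assertion is the Morrey--Kohn--H\"ormander inequality \cite[Section 2.1]{H1} for $\alpha$, with its nonnegative boundary term dropped.
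\end{proof}

\subsection{Plurisubharmonic functions}

A plurisubharmonic function $\phi\not\equiv-\infty$ lies in $W^{1,q}_{loc}$ for every $q<2$ \cite[Theorem 4.1.8]{H2}. We use the strong openness theorem of Guan and Zhou \cite{GZ}: if $g$ is holomorphic and $|g|^2e^{-\phi}$ is integrable near a compact set, then so is $|g|^2e^{-(1+\varepsilon)\phi}$ for some $\varepsilon>0$.

Let $\theta_\tau$, $\tau\in\mathbb C$, be the local flow of a holomorphic field $X$. Suppose that $\Theta\in W^{1,1}_{loc}$ is real and $X\Theta=a$ almost everywhere, with $a\in\mathbb R$. Mollifying $\Theta$ and integrating along the flow gives
\begin{equation}\label{e:flow}
\Theta\circ\theta_\tau=\Theta+2a\re\tau
\end{equation}
almost everywhere on any open set where the flow is defined along the segment $[0,\tau]$.

\subsection{Two facts on products}

In the setting of Section \ref{s:prod}, the ideal $\mathcal I(\psi)_{z_0}$ is generated by the monomials $(w-z_0)^\alpha$, or equivalently $b^\alpha$, with $\sum_j(\alpha_j+1)/p_j>1$. See \cite[Lemma 2.12]{GY}.

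\begin{Lemma}[{\cite[Proposition 5.2 and Lemma 3.11]{GY}}]\label{l:gy}
Assume {\rm(B)}. If $f\in\mathcal O(M)$ and $\|f\|_\psi<\infty$, then $f\in H^2_\rho(M,\partial M)$ and $\|f\|_{\partial M,\rho}\le\|f\|_\psi$. If $K>0$, the extremal function of $K$ exists and is unique.
\end{Lemma}

\section{Two propositions on Euler pairs}\label{s:prop}

We work in the setting of Section \ref{s:gen}.

\begin{Proposition}\label{p:suf}
Let $(F,Y)$ be an Euler pair. For every $g\in\mathcal O_\varphi$ there is a number $\lambda(g)$ such that
\begin{equation}\label{e:push}
\psi_*(F\bar ge^{-\varphi})=\lambda(g)e^sds\quad\text{on }(-\infty,0).
\end{equation}
Put $C=\lambda(F)>0$. Then:

$(1)$ $F\in A^2(\Omega,\tilde\rho)$, and $\int_\Omega F\bar g\tilde\rho=c_*\lambda(g)$ for all $g\in A^2(\Omega,\tilde\rho)$;

$(2)$ if $\lambda(g)=0$, then $\|F+g\|_\psi^2\ge\|F\|^2_\psi=C/\pi$;

$(3)$ if $(g,z_0)\in\mathcal I(\phi)_{z_0}$, then $\lambda(g)=0$.
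\end{Proposition}

\begin{proof}
Put $m=\dv Y=Y\phi$ and $\phi^N=\max(\phi,-N)$. The function $m$ is holomorphic. We first show that
\begin{equation}\label{e:m}
|m|^2e^{-\vartheta\phi}\in L^1_{loc}(\Omega)\qquad\text{for }0<\vartheta<1.
\end{equation}
Let $\eta\in C_c^\infty(\Omega)$ be real and let $W=e^{-\vartheta\phi^N}$. Then
$$0=\int\dv(\eta^2\bar mWY)=2\int\eta\bar m(Y\eta)W+\int\eta^2|m|^2\big(1-\vartheta1_{\{\phi>-N\}}\big)W.$$
By Cauchy--Schwarz, $(1-\vartheta)^2\int\eta^2|m|^2W\le4\int|Y\eta|^2W$. The right side is bounded in $N$, because $|Y|^2e^{-\phi}$ is locally integrable. This proves \eqref{e:m}.

Let $a\in C_c^\infty((-\infty,0))$. The function $a(\psi)$ has compact support in $\Omega\setminus\{z_0\}$. By \eqref{e:euler},
$$0=\int\dv\big(a(\psi)\bar ge^{-\phi^N}Y\big)=\int a'(\psi)F\bar ge^{-\phi^N}+e^N\int_{\{\phi\le-N\}}a(\psi)\bar gm .$$
Strong openness, \eqref{e:m} and Cauchy--Schwarz show that $|gm|e^{-\phi}$ is integrable on this support. Since $e^N\le e^{-\phi}$ on $\{\phi\le-N\}$, the last term tends to $0$ as $N\to\infty$. Therefore $\int a'(\psi)e^{-\psi}F\bar ge^{-\varphi}=0$ for all $a$, which is \eqref{e:push}.

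Statement $(1)$ follows by integrating $c(-s)$ against \eqref{e:push}. If $\lambda(g)=0$, then $F$ and $g$ are orthogonal in $L^2(e^{-\varphi})$ on every set $\{-t\le\psi<-t'\}$ with $0<t'<t$. This gives $(2)$. In the situation of $(3)$,
$$|\lambda(g)|e^{-t}=\Big|\int_{\{\psi<-t\}}F\bar ge^{-\varphi}\Big|\le(Ce^{-t})^{1/2}\Big(e^{-t}\int_{\{\psi<-t\}}|g|^2e^{-\phi}\Big)^{1/2},$$
and the last integral tends to $0$ as $t\to\infty$.
\end{proof}

The converse rests on one observation. Under linearity, a suitable function of $\psi$ times $F_0$ gives equality in H\"ormander's estimate for the weight $e^{-\phi}(1-e^\psi)^2$.

\begin{Proposition}\label{p:nec}
If $L\circ H^{-1}$ is linear, then $(F_0,Y)$ is an Euler pair for some $Y$.
\end{Proposition}

\begin{proof}
Write $F=F_0$ and $C=L(0)/c_*$. For $s<0$ let $\ell(s)=-2\log(1-e^s)$. Then $\ell'>0$ and
\begin{equation}\label{e:ell}
(\ell')^2e^{-\ell}=4e^{2s},\qquad \ell''e^{-\ell}=2e^s .
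\end{equation}
Put $\Phi=\phi+\ell(\psi)$ and $u=\ell'(\psi)F$. By Lemma \ref{l:conc} and \eqref{e:ell},
\begin{equation}\label{e:2C}
\int_\Omega|u|^2e^{-\Phi}=4\int_\Omega e^\psi|F|^2e^{-\varphi}=2C=2\int_\Omega|F|^2e^{-\varphi}.
\end{equation}

\emph{Step 1: $u$ is orthogonal to $A^2(\Omega,e^{-\Phi})$.}
Let $h$ belong to this space. Then $|h|^2e^{-\phi}$ is locally integrable, so $(h,z_0)\in I$. Since $\tilde\rho\le e^{-\phi}$, we also have $h\in L^2(\{\psi<-t\},\tilde\rho)$ for $t>0$. The function $F$ is extremal on each of these sets, so $\int_{\{\psi<-t\}}F\bar h\tilde\rho=0$ for all $t>0$. Thus $\psi_*(F\bar h\tilde\rho)=0$. The integrable function $u\bar he^{-\Phi}$ equals $F\bar h\tilde\rho$ times a locally bounded function of $\psi$, so its integral vanishes.

\emph{Step 2: regularization.}
Exhaust $\Omega$ by smoothly bounded pseudoconvex domains $\Omega_\nu\Subset\Omega$. Let $\phi_\nu\ge\phi$ and $\psi_\nu\ge\psi$ be standard mollifications, defined near $\overline{\Omega_\nu}$, with radii tending to $0$. Note that $\psi_\nu<0$. Having chosen $\phi_\nu$, take the radius for $\psi_\nu$ so small that $\int_{\Omega_\nu}(e^{\psi_\nu}-e^\psi)|F|^2e^{-\phi_\nu}<1/\nu$. Dominated convergence then gives
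\begin{equation}\label{e:L1}
1_{\Omega_\nu}e^{\psi_\nu-\phi_\nu}|F|^2\longrightarrow|F|^2e^{-\varphi}\quad\text{in }L^1(\Omega).
\end{equation}
Put $\Phi_\nu=\phi_\nu+\ell(\psi_\nu)$ and $u_\nu=\ell'(\psi_\nu)F$. Let $\|\cdot\|_\nu$ be the norm of $L^2(\Omega_\nu,e^{-\Phi_\nu})$. On each compact set the weights $e^{-\Phi_\nu}$ have a positive lower bound independent of large $\nu$. By \eqref{e:ell}, \eqref{e:2C} and \eqref{e:L1},
\begin{equation}\label{e:lim}
\|u_\nu\|_\nu^2\to2C,\qquad \int_{\Omega_\nu}\ell''(\psi_\nu)|F|^2e^{-\Phi_\nu}\to2C .
\end{equation}
The functions $1_{\Omega_\nu}u_\nu e^{-\Phi_\nu/2}$ converge to $ue^{-\Phi/2}$ almost everywhere and their norms converge. Hence they converge in $L^2(\Omega)$.

Let $h_\nu$ be the Bergman projection of $u_\nu$, and put $v_\nu=u_\nu-h_\nu$. Along a subsequence, $h_\nu\to h$ locally uniformly, and $h\in A^2(\Omega,e^{-\Phi})$ by Fatou's lemma. The functions $1_{\Omega_\nu}h_\nu e^{-\Phi_\nu/2}$ are bounded in $L^2$ and converge almost everywhere, so they converge weakly to $he^{-\Phi/2}$. By Step 1,
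$$\|h_\nu\|_\nu^2=\langle u_\nu,h_\nu\rangle_\nu\longrightarrow\int_\Omega u\bar he^{-\Phi}=0 .$$
Consequently $\|v_\nu\|_\nu^2\to2C$.

\emph{Step 3: the vector field.}
Let $Y_\nu$ be the field given by Lemma \ref{l:hor} for $u_\nu$ and $\Phi_\nu$. The Levi form of $\Phi_\nu$ at $Y_\nu$ is at least $\ell''(\psi_\nu)|Y_\nu\psi_\nu|^2$, and
$$\|v_\nu\|^2_\nu=\int_{\Omega_\nu}\ell''(\psi_\nu)F\,\overline{Y_\nu\psi_\nu}\,e^{-\Phi_\nu}.$$
Expanding a square and using \eqref{e:lim}, we obtain
\begin{equation}\label{e:key}
\begin{split}
\|\bar\partial Y_\nu\|_\nu^2&+\int_{\Omega_\nu}\ell''(\psi_\nu)|Y_\nu\psi_\nu-F|^2e^{-\Phi_\nu}\\
&\le\int_{\Omega_\nu}\ell''(\psi_\nu)|F|^2e^{-\Phi_\nu}-\|v_\nu\|_\nu^2\longrightarrow0 .
\end{split}
\end{equation}
The norms $\|Y_\nu\|_\nu$ are bounded too, so $Y_\nu$ is bounded in $W^{1,2}_{loc}$ by interior ellipticity of $\bar\partial$. By the Rellich--Kondrachov theorem, a subsequence converges to a field $Y$ almost everywhere and in $L^q_{loc}$ for some $q>2$. This field is holomorphic by \eqref{e:key}, and $\int|Y|^2e^{-\Phi}<\infty$ by Fatou's lemma.

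The gradients of $\psi_\nu$ and $\phi_\nu$ converge in $L^{q'}_{loc}$, where $q'<2$ is the conjugate exponent. Hence $Y_\nu\psi_\nu\to Y\psi$ and $Y_\nu\phi_\nu\to Y\phi$ in $L^1_{loc}$. The factor $\ell''(\psi_\nu)e^{-\Phi_\nu}=2e^{\psi_\nu-\phi_\nu}$ is uniformly bounded below on compact subsets of $\Omega\setminus\{z_0\}$. So \eqref{e:key} gives $Y\psi=F$.

Finally, the equation $v_\nu=-\dv Y_\nu+Y_\nu\Phi_\nu$ reads
$$\dv Y_\nu-Y_\nu\phi_\nu=\ell'(\psi_\nu)(Y_\nu\psi_\nu-F)+h_\nu .$$
The right side tends to $0$ in $L^1_{loc}$. Hence $\dv Y=Y\phi$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:p1}

We have $\int_{\{\psi\ge-t\}}|F_0|^2\tilde\rho\le L(0)-L(t)$. Since $c(0+)=1$, Lemma \ref{l:conc} gives
\begin{equation}\label{e:chain}
\frac\pi{\hat K}\le\pi\|F_0\|_\psi^2\le\lim_{t\to0+}\frac{L(0)-L(t)}{H(0)-H(t)}\le\frac{L(0)}{c_*}=\frac1{c_*B}.
\end{equation}
This proves \eqref{e:saitoh}.

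\emph{Step 1: necessity.} Suppose that equality holds. By \eqref{e:chain}, the left derivative of the concave function $L\circ H^{-1}$ at $c_*$ equals the slope of its chord over $[0,c_*]$. So this function is linear, and Proposition \ref{p:nec} applies.

\emph{Step 2: sufficiency.} Let $(F_0,Y)$ be an Euler pair, and let $f\in A^2(\Omega,\tilde\rho)$ be admissible. Minimality of $F_0$ gives $\int F_0\overline{(f-F_0)}\tilde\rho=0$. By Proposition \ref{p:suf}(1), $\lambda(f-F_0)=0$ and $1/B=c_*C$. By Proposition \ref{p:suf}(2), $\|f\|^2_\psi\ge C/\pi=1/(c_*\pi B)$. Thus $\hat K\le c_*\pi B$. \qed

\section{Proofs of Theorem \ref{t:prod} and Corollary \ref{c:point}}\label{s:p2}

In this section $\varphi$ is plurisubharmonic on $M$, so $\mathcal I(\varphi+\psi)\subset\mathcal I(\psi)$.

\subsection{Euler pairs on $M$}

Consider the single-valued meromorphic field
$$X=\sum_j\frac{b_j}{p_jb_j'}\frac{\partial}{\partial w_j}.$$
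It is holomorphic on the connected set $M^*=M\setminus\{J=0\}$. It satisfies $X\psi=1$ almost everywhere, $Xb_j=b_j/p_j$, and $\dv X=\sigma-XJ/J$. Consequently, for $Y=FX$ the equations \eqref{e:euler} reduce to
\begin{equation}\label{e:theta}
X\Theta=\sigma-1,\qquad\text{where }\Theta=\varphi-\log|F/J|^2 .
\end{equation}

\begin{Lemma}\label{l:class}
The functions $F$ with $(F,z_0)\notin\mathcal I(\psi)_{z_0}$ that belong to an Euler pair are exactly those of the form $F=QJP(b)$, where

$(1)$ $Q$ is multiplicative, $\varphi=2\log|Q|$ and $Q(z_0)\ne0$;

$(2)$ $P(\zeta)=\sum_{\alpha\in E}a_\alpha\zeta^\alpha\not\equiv0$, and $\chi_Q\prod_j\chi_j^{\alpha_j+1}=1$ whenever $a_\alpha\ne0$.
\end{Lemma}

\begin{proof}
Suppose that $F$ has this form. Then $F$ is single-valued, $Y=FX$ is holomorphic, and $\Theta=-\log|P(b)|^2$ satisfies \eqref{e:theta}. The functions $|F|^2e^{-\varphi}$ and $|Y|^2e^{-\varphi}$ are locally bounded. Near $z_0$, the function $|Y|^2e^{-\phi}$ is comparable to $|b|^2|P(b)|^2e^{-\psi}$, which is integrable. So $(F,Y)$ is an Euler pair, and clearly $(F,z_0)\notin\mathcal I(\psi)_{z_0}$.

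Conversely, let $(F,Y)$ be an Euler pair with $(F,z_0)\notin\mathcal I(\psi)_{z_0}$. On the nonempty open set where $2p_jG_j>2p_lG_l$ for all $l\neq j$, the equation $Y\psi=F$ says $p_jY_jb_j'/b_j=F$. By the identity theorem, $Y=FX$ on $M$. Hence \eqref{e:theta} holds on $M^*$. Let $\theta_\tau$ be the flow of $X$ on $M^*$.

\emph{Step 1: near $z_0$.} In the coordinates $\zeta=b(w)$, a small sublevel set $U$ of $\psi$ is a polydisc, and $\theta_\tau(\zeta)=(e^{\tau/p_j}\zeta_j)_j$. Expand $\tilde F=F/J$ in powers of $\zeta$, and give $\zeta^\alpha$ the weight $\sum\alpha_j/p_j$. Let $P$ be the part of $\tilde F$ of lowest weight $d$. Then $e^{dt}\tilde F\circ\theta_{-t}\to P$ as $t\to\infty$. Moreover $d+\sigma\le1$, because $(F,z_0)\notin\mathcal I(\psi)_{z_0}$.

By \eqref{e:flow}, for $t=1,2,\dots$ we have almost everywhere on $U$
$$\varphi\circ\theta_{-t}=\Theta+\log|e^{dt}\tilde F\circ\theta_{-t}|^2+2(1-\sigma-d)t .$$
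The left side is bounded above, so $d+\sigma=1$. Thus the exponents of $P$ lie in $E$, and $\varphi\circ\theta_{-t}\to v:=\Theta+\log|P|^2$ almost everywhere.

Upper semicontinuity gives $v\le\varphi(z_0)$, and in particular $\varphi(z_0)>-\infty$. The mean of $\varphi\circ\theta_{-t}$ over the polydisc is at least $\varphi(z_0)$. By Fatou's lemma, so is the mean of $v$. Therefore $v=\varphi(z_0)$ almost everywhere, that is,
\begin{equation}\label{e:loc}
e^{-\Theta}=e^{-\varphi(z_0)}|P(b)|^2\quad\text{almost everywhere on }U.
\end{equation}

\emph{Step 2: propagation.} Let $w\in M^*$, and follow the flow from $w$ along a ray $\tau=te^{i\beta}$ with $\cos\beta<0$. Each coordinate either stays at $z_j$ or moves so that $G_j$ decreases linearly. The trajectory can therefore stop only when a coordinate reaches one of the finitely many critical points $\xi$ of $G_j$. In that case $\tau/p_j$ is one of the countably many values of $\log b_j(\xi)-\log b_j(w_j)$. So for all but countably many $\beta$ the trajectory exists for all $t\ge0$, and it enters $U$.

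By \eqref{e:flow} and \eqref{e:loc}, near $w$ the function $e^{-\Theta}$ agrees almost everywhere with a real analytic function. This holds for every $w\in M^*$. The preimage of $M^*$ in the universal cover of $M$ is connected, so \eqref{e:loc} holds almost everywhere on that cover.

The meromorphic function $Q=e^{\varphi(z_0)/2}F/(JP(b))$ on the cover thus satisfies $|Q|^2=e^\varphi$ almost everywhere. It is locally bounded, hence holomorphic, and then $\varphi=2\log|Q|$ everywhere. Its modulus is single-valued, so $Q$ is multiplicative. Also $Q(z_0)\ne0$. Finally, $QJP(b)$ is single-valued and the monomials $b^\alpha$ are linearly independent, which gives the condition on the characters. Rescaling $P$ completes the proof.
\end{proof}

\subsection{A division lemma}

\begin{Lemma}\label{l:div}
Let $n\ge2$, assume {\rm(B)}, and let $\varphi=2\log|Q|$ with $Q$ multiplicative. Then every $f\in H^2_\rho(M,\partial M)$ lies in $\mathcal O_\varphi$ and satisfies $\|f\|_\psi\le\|f\|_{\partial M,\rho}$.
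\end{Lemma}

\begin{proof}
Choose a point $a_{jk}$ in each bounded component of $\mathbb C\setminus\overline{D_j}$. Choose real exponents such that $q=\prod_{j,k}(w_j-a_{jk})^{\kappa_{jk}}$ has character $\chi_Q$. Then $|q|$ is positive and continuous on $\overline M$, and $g=Q/q$ is single-valued and bounded.

For small $\varepsilon>0$ put $N_j=\{G_j>-2\varepsilon\}$ and $\Gamma_j=\{G_j=-\varepsilon\}$. By (B), $|g|$ has a positive lower bound on $N=\prod N_j$. So $h=f/g$ is holomorphic on $N$. We show that it is holomorphic on $M$.

For each $i$, the map $w_i\mapsto f(w_i,\cdot)\in L^2(M_i)$ is the Poisson integral of its boundary values. These are square integrable because $\inf\rho>0$. Hence, for almost every $\xi\in\partial D_i$, the slices $f(w_i,\cdot)$ converge nontangentially in $L^2(M_i)$, and so locally uniformly, to a holomorphic function $f(\xi,\cdot)$. The same is true of $g$, and $g(\xi,\cdot)\not\equiv0$. By (B) and the finiteness of $\|f\|_{\partial M,\rho}$, the meromorphic function $f(\xi,\cdot)/g(\xi,\cdot)$ is square integrable on $M_i$ for almost every $\xi$. It is therefore holomorphic.

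Fix $j$, an index $i\ne j$, and $a\notin\overline{D_j}$. Fix the variables $w_l\in N_l$ for $l\ne i,j$. The function
$$w_i\longmapsto\int_{\Gamma_j}\frac{h(w)}{w_j-a}\,dw_j$$
is holomorphic on $N_i$. By Cauchy's theorem, its nontangential limits vanish almost everywhere on $\partial D_i$. So it vanishes identically, by Privalov's uniqueness theorem.

It follows that the Cauchy integral over $\Gamma_j$ in the variable $w_j$ reproduces $h$ on $\{-2\varepsilon<G_j<-\varepsilon\}$, whenever the other variables lie in their collars $N_l$. This holds for every $j$. Hence the iterated Cauchy integral over $\prod\Gamma_j$ extends $h$ holomorphically to $\prod\{G_j<-\varepsilon\}$. As $\varepsilon$ is arbitrary, $h\in\mathcal O(M)$. In particular $|f|^2e^{-\varphi}=|h/q|^2$ is locally bounded, and $f\in\mathcal O_\varphi$.

Fix $\hat w_j\in M_j$ and take $\varepsilon$ small. Cauchy's formula over $\prod_{l\ne j}\Gamma_l$ gives $|h(w_j,\hat w_j)|\le C\|f(w_j,\cdot)\|_{L^2(M_j)}$ for $w_j\in N_j$. Hence $h(\cdot,\hat w_j)\in H^2(D_j)$. As $s\to0-$, the integrals
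$$\int_{\{G_j=s\}}|h/q|^2|\nabla G_j|^{-1}|dw_j|$$
therefore converge to the corresponding integral over $\partial D_j$. They are bounded by a constant multiple of that integral, uniformly in $\hat w_j$. The coarea formula and dominated convergence now give
$$\lim_{t\to0+}\frac1{\pi t}\int_{\{2p_jG_j\ge-t\}}|f|^2e^{-\varphi}=\frac1{2\pi}\int_{M_j}\int_{\partial D_j}|f|^2\rho\,|dw_j|\,dV(\hat w_j).$$
Summing over $j$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t:prod}}

Under (B), Lemma \ref{l:gy} and \eqref{e:chain} give $K\ge\hat K$ and
\begin{equation}\label{e:chain2}
\frac1K\le\|F_0\|^2_{\partial M,\rho}\le\|F_0\|_\psi^2\le\frac1{c_*\pi B}.
\end{equation}
This is the inequality in (b). Note also that if $Q(z_0)\ne0$ and $\alpha\in E$, then
\begin{equation}\label{e:jet}
QJb^\alpha\equiv Q(z_0)\prod_jb_j'(z_j)^{\alpha_j+1}\,(w-z_0)^\alpha\pmod{\mathcal I(\psi)_{z_0}} .
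\end{equation}

\emph{Step 1: necessity.} If equality holds in (b), then it holds in (a), and $f_0=F_0$ by \eqref{e:chain2} and uniqueness. If equality holds in (a), then $F_0$ belongs to an Euler pair by Theorem \ref{t:main}. Its germ is not in $I$, hence not in $\mathcal I(\psi)_{z_0}$. Lemma \ref{l:class} and \eqref{e:jet} give $(1)$--$(3)$ and the formula for $F_0$.

\emph{Step 2: sufficiency.} Assume $(1)$--$(3)$. Not all $d_\alpha$ vanish, since $(f_0,z_0)\notin I$. By Lemma \ref{l:class} and \eqref{e:jet}, there is an Euler pair $(F,Y)$ with
$$(f_0-F,z_0)\in\mathcal I(\psi)_{z_0}=\mathcal I(\phi)_{z_0}.$$
The two ideals agree because $\varphi$ is bounded near $z_0$. In particular $F$ is admissible. With $C=\lambda(F)$, Proposition \ref{p:suf}(1) gives $1/B\le c_*C$.

In case (a), Proposition \ref{p:suf}(1) and (3) show that $F$ is orthogonal to $F_0-F$ in $A^2(M,\tilde\rho)$. Minimality forces $F_0=F$, and Theorem \ref{t:main} gives equality.

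In case (b), Lemma \ref{l:div} and Proposition \ref{p:suf}(2) and (3) give
$$\frac1K=\|f_0\|^2_{\partial M,\rho}\ge\|f_0\|^2_\psi\ge\frac C\pi\ge\frac1{c_*\pi B}.$$
Together with \eqref{e:chain2}, this is equality. \qed

\subsection{Proof of Corollary \ref{c:point}}

Here $f_0(z_0)=1$, so statement $(2)$ forces $0\in E$, that is, $\sigma=1$. When $\sigma=1$, we have $E=\{0\}$ and $\mathcal I(\psi)_{z_0}$ is the maximal ideal. Then $(2)$ holds with $d_0=1$, and $(3)$ becomes $\chi_Q\chi_1\cdots\chi_n=1$. \qed

\section{Proof of Theorem \ref{t:green}}\label{s:p3}

Now $\psi=\phi=2nG$ and $F_0=B(\cdot,z_0)/B(z_0,z_0)$. The function $G$ is continuous off $z_0$ and tends to $0$ at $\partial\Omega$ \cite{De}. Moreover, $G-\log|w-z_0|$ is bounded on $\Omega$. The equations \eqref{e:euler} become $Y\psi=\dv Y=F$.

\subsection{Two lemmas}

The first lemma is a global form of a standard linearization argument; compare \cite[Section 4]{W}.

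\begin{Lemma}\label{l:lin}
If there is a holomorphic field $X$ on $\Omega$ with $X\psi=1$ almost everywhere, then statement $(3)$ of Theorem \ref{t:green} holds.
\end{Lemma}

\begin{proof}
Let $\theta_\tau$ be the flow of $nX$. By \eqref{e:flow} and continuity, $G\circ\theta_\tau=G+\re\tau$. The sublevel sets of $G$ are relatively compact, so $\theta_\tau(w)$ exists whenever $\re\tau<-G(w)$.

The flow fixes $z_0$, and its differential $e^{\tau\Lambda}$ there satisfies $\|e^{\tau\Lambda}\|\le Ce^{\re\tau}$ for all $\tau\in\mathbb C$. By Liouville's theorem, $\Lambda$ is the identity. By Cartan's uniqueness theorem, $\theta_{2\pi i}$ is the identity of $\Omega$. Put
$$\zeta(w)=\frac1{2\pi}\int_0^{2\pi}e^{-it}\big(\theta_{it}(w)-z_0\big)\,dt .$$
Then $\zeta$ is holomorphic, $\zeta(z_0)=0$, and $d\zeta(z_0)$ is the identity. We have $\zeta\circ\theta_\tau=e^\tau\zeta$ for imaginary $\tau$, and hence for $\re\tau\le0$. So $\zeta(\Omega)$ is balanced. For large $t$, the injective map $\theta_{-t}$ sends any two given points into a neighborhood of $z_0$ on which $\zeta$ is injective. So $\zeta$ is injective.
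\end{proof}

Suppose for the rest of this subsection that $\Omega$ is strongly pseudoconvex with $C^\infty$ boundary. Let $r$ be a smooth strictly plurisubharmonic defining function. We use three known facts.
\begin{itemize}
\item $G$ is $C^{1,1}$ up to the boundary, away from $z_0$ \cite{BG,Bl}. With Hopf's lemma, this shows that $k=r/\psi$ is positive and Lipschitz on a closed collar of $\partial\Omega$.
\item $F_0\in C^\infty(\overline\Omega)$ \cite{Ke}.
\item A holomorphic function lies in $H^2(\Omega)$ if its $L^2$ norms on a sequence of level sets $\{r=-\delta_\nu\}$, $\delta_\nu\to0$, are bounded. It is then the Poisson integral of its boundary values, and its traces converge to them in $L^2$ \cite{St}.
\end{itemize}
The first and third facts, with the coarea formula, also show that $\|f\|_\psi<\infty$ exactly for $f\in H^2(\Omega)$, and they give \eqref{e:bdry}.

\begin{Lemma}\label{l:spc}
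Let $n\ge2$, and let $(F_0,Y)$ be an Euler pair. Then $Y/F_0$ is holomorphic on $\Omega$.
\end{Lemma}

\begin{proof}
Write $F=F_0$. On the collar, $\overline Yr=\overline Fk+\psi\overline Yk$. Also $Y(\overline Yr)=\sum r_{j\bar l}Y_j\overline{Y_l}\ge\kappa|Y|^2$ for some $\kappa>0$. Let $\omega\ge0$ be Lipschitz with compact support in the open collar. Integrating by parts and using $\dv Y=F$, we get
\begin{equation}\label{e:ibp}
\kappa\int\omega|Y|^2\le\Big|\int\omega\overline F\,Yk-\int(Y\omega+\omega F)\,\psi\,\overline Yk\Big| .
\end{equation}

Choose $\beta\in C_c^\infty((-\infty,0))$ with $0\le\beta\le1$ such that $\beta_\delta:=\beta(\psi/\delta)$ equals $1$ on $\{-2\delta\le r\le-\delta\}$ for all small $\delta$. Take $\omega=\eta\beta_\delta^2$ with $0\le\eta\in C^\infty(\mathbb C^n)$. On the support of $\beta_\delta$ we have $|\psi|\le C\delta$ and $|Y\beta_\delta|\le C|F|/\delta$. So \eqref{e:ibp} and Cauchy--Schwarz give
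\begin{equation}\label{e:shell}
\int\eta\beta_\delta^2|Y|^2\le C\int_{\{r>-C\delta\}}\eta|F|^2+C\delta\sup_\Omega|\nabla\eta|\int\beta_\delta^2|Y|^2 ,
\end{equation}
with $C$ independent of $\eta$ and $\delta$.

Taking $\eta=1$ gives $\int\beta_\delta^2|Y|^2=O(\delta)$, so the coefficients of $Y$ lie in $H^2(\Omega)$. For general $\eta$, divide \eqref{e:shell} by $\delta$ and let $\delta\to0$. This gives
$$\int_{\partial\Omega}\eta|Y|^2dS\le C_1^2\int_{\partial\Omega}\eta|F|^2dS$$
with $C_1$ independent of $\eta$. Hence $|Y|\le C_1|F|$ almost everywhere on $\partial\Omega$. By the Poisson representation and the continuity of $F$,
\begin{equation}\label{e:bd}
\limsup_{w\to\xi}|Y(w)|\le C_1|F(\xi)|\qquad\text{for every }\xi\in\partial\Omega.
\end{equation}

Fix $j$ and $a\in\mathbb C$ with $|a|>C_1$, and let $V=\{w\in\Omega:Y_j=aF\}$. By \eqref{e:bd}, $F$ vanishes at every point of $\overline V\cap\partial\Omega$. Every irreducible component of $V$ has dimension at least $n-1\ge1$, so the maximum principle gives $F=0$ on $V$. Thus $Y_j/F$ omits the value $a$ on $\{F\neq0\}$. It follows that $|Y_j/F|\le C_1$ there, and Riemann's extension theorem applies.
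\end{proof}

\subsection{Completion of the proof}

\emph{Step 1: $(1)\Leftrightarrow(2)$.} By Section \ref{s:p1} and Proposition \ref{p:nec}, statement $(1)$ holds if and only if $e^tL(t)$ is constant. In general $e^tL(t)$ is nondecreasing by Lemma \ref{l:conc}, and it is at most $e^t\Vol\{\psi<-t\}$. On a bounded hyperconvex domain, the last quantity tends to $\Vol(\mathrm{Az})$ as $t\to\infty$ \cite{BZ}.

Statement $(2)$ says that $L(0)=\Vol(\mathrm{Az})$, so it forces $e^tL(t)$ to be constant. Conversely, if $e^tL(t)$ is constant, then $L(0)=e^t\int_{\{\psi<-t\}}|F_0|^2$ for all $t$. This tends to $\Vol(\mathrm{Az})$, because $F_0(z_0)=1$.

\emph{Step 2: consequences of $(3)$.} Let $\zeta$ be the biholomorphism. Then $G=\log\mu(\zeta)$, where $\mu$ is the Minkowski function of the image. Let $F$ be the Jacobian of $\zeta$, normalized by $F(z_0)=1$. Let $X$ be the pull-back of $\frac1n\sum\zeta_j\,\partial/\partial\zeta_j$. Then $X\psi=1$ and $\dv(FX)=F$. Moreover $|X|^2e^{-\psi}=O(|w-z_0|^{2-2n})$, so $(F,FX)$ is an Euler pair.

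By Proposition \ref{p:suf}, $F$ is orthogonal to all functions in $A^2(\Omega)$ that vanish at $z_0$. Hence $F=F_0$. So $B(\cdot,z_0)$ has no zeros, and $(1)$ holds by Theorem \ref{t:main}.

\emph{Step 3: consequences of $(1)$.} Theorem \ref{t:main} gives an Euler pair $(F_0,Y)$. The field $X=Y/F_0$ is holomorphic if $B(\cdot,z_0)$ has no zeros. By Lemma \ref{l:spc}, it is also holomorphic if $n\ge2$ and $\Omega$ is smooth and strongly pseudoconvex. In either case Lemma \ref{l:lin} gives $(3)$. \qed

\section{Appendix}\label{s:app}

\subsection{Strong pseudoconvexity cannot be weakened to pseudoconvexity}

Let $D_1$ be an annulus centered at $0$, and let $z_1\in D_1$. Choose $\kappa\in\mathbb R$ such that $b_1w_1^\kappa$ is single-valued. Put
$$\zeta=(b_1(w_1),\,w_1^\kappa w_2),\qquad \Omega=\{w\in D_1\times\mathbb C:|\zeta|^2<1\},\qquad z_0=(z_1,0).$$
The function $|\zeta|^2$ is single-valued, plurisubharmonic and real analytic near $\overline\Omega$. Its gradient does not vanish on $\partial\Omega$. The boundary is strongly pseudoconvex except on the circle lying over the critical point of $G_1$.

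The function $\log|\zeta|$ has a logarithmic pole at $z_0$, is maximal elsewhere, and vanishes on $\partial\Omega$. So it is the Green function. The function $F=b_1'w_1^\kappa$ and the field
$$Y=\frac12b_1w_1^\kappa\frac\partial{\partial w_1}+\frac12w_2\big(b_1'w_1^\kappa-\kappa b_1w_1^{\kappa-1}\big)\frac\partial{\partial w_2}$$
are single-valued. They satisfy $\dv Y=F$ and $Y\zeta=\frac12F\zeta$, so they form an Euler pair for $\psi=4\log|\zeta|$. As in Step 2 above, $F/F(z_0)=F_0$ and $\hat K=\pi B$. But $\Omega$ retracts onto the annulus, so it is not biholomorphic to a balanced domain.

\subsection{The distinguished boundary}

For product weights, \cite[Corollary 1.11]{GY} also bounds the Hardy kernel $K_{S,\lambda}$ over $S$ from below by a multiple of $B$. Unlike the result over $\partial M$, this does not extend to general weights.

On the bidisc take $z_0=0$, $c=1$ and $\varphi=\log(|w_1-w_2|^2+\varepsilon)$, with $\lambda=e^{-\varphi}$ on $S$. The weight is invariant under $w\mapsto e^{it}w$, so the constant $1$ is extremal for both kernels. Hence $1/K_{S,\lambda}(0)=(\varepsilon(\varepsilon+4))^{-1/2}$, while $1/B=O(\log(1/\varepsilon))$. So $K_{S,\lambda}(0)/B\to0$ as $\varepsilon\to0$.

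\end{document}
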